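# The critical exponent for semilinear parabolic and elliptic equations on weighted graphs of large degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation $u_t=\Delta u+vu^\sigma$ on weighted graphs of dimension $N>2$ and large degree. We prove that there is a single critical exponent $\sigma_*$ for the existence of positive steady states. It lies strictly between the Serrin and Sobolev exponents, and it is not determined by volume growth. On periodic graphs, all global solutions decay at the rate $t^{-1/(\sigma-1)}$ if and only if $\sigma<\sigma_*$. We classify the steady states at $\sigma=\sigma_*$, and we find the asymptotic value of $\sigma_*$ on spread-out lattices.

## 1. Introduction

We are concerned with nonnegative global solutions of
$$u_t=\Delta u+vu^\sigma\quad\text{in }V\times(0,+\infty),\tag{1.1}$$
and with the corresponding steady states,
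$$\Delta u+vu^\sigma=0\quad\text{in }V.\tag{1.2}$$
Here $V$ is an infinite weighted graph, $v$ is a positive potential and $\sigma>1$.

In $\mathbb R^N$, with $N\ge3$ and $v\equiv1$, two exponents govern (1.1). The Fujita exponent $1+\frac2N$ decides whether nontrivial global solutions exist [4]. The Sobolev exponent decides how they behave:

a) if $\sigma<\frac{N+2}{N-2}$, there is no positive steady state [6], and every global solution satisfies $u\le Ct^{-1/(\sigma-1)}$ [18, 19];

b) if $\sigma\ge\frac{N+2}{N-2}$, positive steady states exist, and at the critical value they are completely classified [1].

On graphs, the first question is now well understood. Lin and Wu [15] used heat kernel estimates. Monticelli, Punzo and Somaglia [17] proved nonexistence for the inequality associated with (1.1), under a volume condition and a bound on the Laplacian of the distance. For $v\equiv1$, Gu, Hao, Huang and Sun [8] then obtained a sharp integral volume criterion. The stationary inequality was treated in [7, 9]. In dimension $N$ its threshold is the Serrin exponent $\frac N{N-2}$.

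Much less is known about the second question. On $\mathbb Z^N$, equation (1.2) has no positive solution for $\sigma\le\frac N{N-2}$ [9], and has one for $\sigma>\frac{N+2}{N-2}$ [14]. The intermediate range was left open; see [2] and, for the Sobolev endpoint, [12]. Recently Garay and Novoa [5] proved nonexistence slightly above the Serrin exponent and existence for some exponents below the Sobolev one. Thus neither classical exponent is critical. These results do not show that a critical exponent exists, because solvability of (1.2), unlike that of the inequality, has no evident monotonicity in $\sigma$. As far as we know, the set of admissible exponents has not been shown to be a half-line on any transient Cayley graph of polynomial growth.

In this paper we obtain the analogues of a) and b) on graphs of large degree. Theorem 2.2 gives the critical exponent, for arbitrary potentials bounded above and below. Theorem 2.3 classifies the critical solutions, and Theorem 2.4 shows that on periodic graphs the same exponent is critical for (1.1). The results apply to the spread-out lattices $\mathbb Z^N_L$ and, with suitable weights, to every group of polynomial growth of degree at least three. They do not cover the nearest-neighbour lattice, for which we have only a partial result.

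The main new tool is a comparison principle (Lemma 3.3). Near the Serrin exponent every steady state has a peak at some vertex. Although such a solution is unstable, the problem becomes order preserving once the equation at the peak is solved on its upper branch.

Several other ideas are borrowed. Lemma 3.2 extends to our setting the nonexistence phenomenon of [5]. Labelling solutions by their peaks is in the spirit of the anti-continuum limit [16], and using the range as a large parameter is familiar from spread-out models [11]. To pass from (1.2) to (1.1) we control large values by the energy dissipation, following [19] and [10].

Section 2 contains the setting and the statements, and Section 3 the proofs. Examples are given in Section 4. Section 5 deals with the nearest-neighbour lattice.

## 2. Assumptions and main results

### 2.1. The graph setting

A weighted graph $(V,\omega,\mu)$ consists of a countable set $V$, a symmetric edge weight $\omega\ge0$ vanishing on the diagonal, and a node measure $\mu>0$. We write $x\sim y$ if $\omega_{xy}>0$. All graphs are infinite, connected and locally finite.

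We fix a metric $d$ on $V$ with finite jump size $j=\sup_{x\sim y}d(x,y)$. Its closed balls are denoted by $B_r(x)$, and $\#$ denotes cardinality. We call the problem *periodic* if the group of bijections of $V$ preserving $\omega$, $\mu$ and $v$ has finitely many orbits.

### 2.2. The weighted Laplacian

We set
$$\Delta f(x)=\frac1{\mu(x)}\sum_{y\sim x}\omega_{xy}\,(f(y)-f(x)),$$
and we suppose that $\sum_y\omega_{xy}\le\mu(x)$. Then $P=I+\Delta$ is a Markov matrix. We shall use the matrices
$$G=\sum_{k\ge0}P^k,\qquad \Gamma=G-I=PG,$$
which act by $Gf(x)=\sum_yG(x,y)f(y)$, and similarly for $\Gamma$.

### 2.3. Main results

We assume that there are real numbers $N>2$ and $K,n\ge1$ such that, for all $x,y\in V$, $r\ge1$ and $k\ge1$,
$$\begin{aligned}
&\text{(i)}&&K^{-1}nr^N\le\#B_r(x)\le Knr^N;\\
&\text{(ii)}&&P^k(x,y)\le Kn^{-1}k^{-N/2}e^{-d(x,y)/(K\sqrt k)};\\
&\text{(iii)}&&P^k(x,y)\ge K^{-1}n^{-1}k^{-N/2}\quad\text{if }d(x,y)\le\sqrt k/K;\\
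&\text{(iv)}&&K^{-1}\le v(x)\le K.
\end{aligned}\tag{2.1}$$
The parameter $n$ measures the degree: by (ii), every vertex has at least $n/K-1$ neighbours.

Solutions of (1.1) are nonnegative and $C^1$ in time at each vertex. No initial datum or growth condition is imposed.

**Definition 2.1.** A vertex $o$ is a *peak* of a positive solution $u$ of (1.2) if $v(o)u(o)^{\sigma-1}\ge1-\frac1N$. Equivalently, $Pu(o)\le u(o)/N$.

**Theorem 2.2.** *There are $n_0,c,C>0$, depending only on $N$ and $K$, with the following property. If (2.1) holds with $n\ge n_0$, there is an exponent $\sigma_*$, with*
$$c\,n^{-\frac2{N-2}}\le\sigma_*-\frac N{N-2}\le C\,n^{-\frac2{N-2}},$$
*such that (1.2) has no positive solution if $1<\sigma<\sigma_*$, and has a positive solution for every $\sigma>\sigma_*$.*

**Theorem 2.3.** *Let (2.1) hold with $n\ge n_0$, and let $\sigma=\sigma_*$. Every positive solution of (1.2) has exactly one peak, is determined by that vertex, and satisfies $\sum_Vu^\sigma=+\infty$. If the problem is periodic, such a solution exists.*

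**Theorem 2.4.** *Let (2.1) hold with $n\ge n_0$, and let the problem be periodic. For $\sigma>1$ the following are equivalent:*

*(a) $\sigma<\sigma_*$;*

*(b) there is a constant $C'$ such that every solution of (1.1) satisfies $u(x,t)\le C't^{-1/(\sigma-1)}$ in $V\times(0,+\infty)$;*

*(c) the only nonnegative solution of $u_t=\Delta u+vu^\sigma$ in $V\times\mathbb R$ is $u\equiv0$.*

For integers $N\ge3$ and $L\ge1$, let $\mathbb Z^N_L$ be the graph on $\mathbb Z^N$ with $\mu\equiv(2L+1)^N$, with $\omega_{xy}=1$ if $0<|x-y|_\infty\le L$, and with $\omega_{xy}=0$ otherwise. Let $S$ be the area of the unit sphere of $\mathbb R^N$.

**Corollary 2.5.** *Let $V=\mathbb Z^N_L$ with $L\ge L_0(N)$, and let $v\equiv1$. Then (1.2) has a positive solution if and only if $\sigma\ge\sigma_*(L)$. At $\sigma=\sigma_*(L)$ the solution is unique up to translations, and Theorem 2.4 applies. As $L\to\infty$,*
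$$\sigma_*(L)-\frac N{N-2}\sim\frac{2S}{(N-2)^2}\left(\frac6{(N-2)SL^2}\right)^{\frac N{N-2}}.$$
*For $N=3$ this reads $\sigma_*(L)=3+\big(27/\pi^2+o(1)\big)L^{-6}$.*

**Remark 2.6.** The graphs $\mathbb Z^N_L$ are roughly isometric and have the same order of volume growth. Hence, unlike the Fujita exponent of these graphs, $\sigma_*$ is not determined by their large-scale geometry.

## 3. Proofs of the main results

We put
$$\sigma_0=\frac N{N-2},\quad\gamma=\frac2{\sigma-1},\quad\kappa=N-2-\gamma,\quad\varepsilon=\max\{\kappa,0\}^{\frac1{\sigma-1}},\quad\nu=\frac{N-2}2.$$
Thus $\gamma\sigma=\gamma+2=N-\kappa$. For $\sigma_0\le\sigma\le\frac{N+2}{N-2}$ we have $\kappa\asymp\sigma-\sigma_0$ and $\kappa\le\nu\le\gamma$. In this range the constants $c,C,C_0,C_1,\dots$ depend only on $N$ and $K$. For $\sigma<\sigma_0$ they may also depend on $\sigma$. Primed constants may depend on further data.

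Given a vertex $o$, we write $\langle x\rangle=1+d(x,o)$. We denote by $\mathbf 1_o$ its characteristic function, and set $f^\circ=f-f(o)\mathbf 1_o$.

### 3.1. A priori estimates

Summing (ii) and (iii) over $k$ gives
$$\Gamma(x,y)\asymp n^{-1}(1+d(x,y))^{2-N}.\tag{3.1}$$
Since $1+d(x,y)\le\langle x\rangle\langle y\rangle$, we obtain the 3G inequality
$$\Gamma(x,o)\Gamma(o,y)\le C_0n^{-1}\,\Gamma(x,y).\tag{3.2}$$
A dyadic decomposition, together with (i) and (3.1), gives
$$G\langle\cdot\rangle^{\tau-N}\le C\tau^{-1}\langle\cdot\rangle^{\tau+2-N}\qquad(0<\tau\le\nu).\tag{3.3}$$

Moreover, for every $\sigma>1$,
$$U\ge0,\quad g:=-\Delta U\ge vU^\sigma\quad\Longrightarrow\quad U=Gg.\tag{3.4}$$
Indeed, $U=P^kU+\sum_{i<k}P^ig$, so $\sum_i P^ig$ converges. Jensen's inequality gives $(P^kU)^\sigma\le KP^kg\to0$.

**Lemma 3.1.** *Let $1<\sigma\le\frac{N+2}{N-2}$ and $\lambda\ge0$. Let $U\ge0$ satisfy $g:=\lambda U-\Delta U\ge vU^\sigma$. For $x\in V$ and $r\ge1$ set*
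$$Y(r)=n^{-1}r^{-\kappa}\sum_{B_r(x)}g.$$

*(a) If $\lambda=0$ and $U\not\equiv0$, then $\sigma>\sigma_0$, $Y(r)\le C\varepsilon$, and*
$$PU\le C\varepsilon,\qquad\sum_{y\notin B_r(x)}\Gamma(x,y)g(y)\le C\varepsilon r^{-\gamma}.\tag{3.5}$$

*(b) For every $\eta>0$ there is $\delta=\delta(\eta,\sigma,N,K)\in(0,1)$ such that $Y(r)\le C\varepsilon+\eta$ whenever $\lambda r^2\le\delta$.*

*Proof.*By (i), we can fix $b=b(N,K)\ge2$ such that $\#(B_{br}(x)\setminus B_r(x))\ge nr^N$ for $r\ge1$. Iterating $(1+\lambda)U=PU+g$ gives
$$U\ge\sum_{k\ge0}(1+\lambda)^{-k-1}P^kg.$$
Suppose $\lambda r^2\le1$, and keep only the terms with $k_0\le k\le2k_0$, where $k_0=K^2(b+1)^2r^2$. By (iii),
$$U\ge cr^{-\gamma}Y(r)\quad\text{on }B_{br}(x).$$
We now sum $g\ge vU^\sigma$, first over $B_r(x)$ and then over $B_{br}(x)\setminus B_r(x)$. This yields
$$Y(r)\le C,\qquad Y(br)\ge q\,Y(r),\qquad\text{where }q=b^{-\kappa}\big(1+cY(r)^{\sigma-1}\big).$$
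If $q>1$, induction gives $q^iY(r)\le Y(b^ir)\le C$ for as long as $\lambda b^{2i}r^2\le1$.

When $\lambda=0$, it follows that $cY(r)^{\sigma-1}\le b^\kappa-1$ whenever $Y(r)>0$. Hence $\kappa>0$ and $Y\le C\varepsilon$. Since $PU=\Gamma g$, (3.5) follows by summing over dyadic annuli.

For (b), suppose $Y(r)>C\varepsilon+\eta$ with $C$ large. Then $q$ exceeds a constant larger than $1$, which depends only on $\eta,\sigma,N,K$. A bounded number of steps therefore gives a contradiction. ∎

**Lemma 3.2.** *There is $\sigma_1=\sigma_1(N,K)\in(\sigma_0,\frac{N+2}{N-2})$ with the following property. If $\sigma\le\sigma_1$ and $u$ is a positive solution of (1.2), then its set of peaks $\mathcal A$ is nonempty, and*
$$u(x)\le C\varepsilon\,(1+d(x,\mathcal A))^{-\gamma}\qquad(x\notin\mathcal A).\tag{3.6}$$

*Proof.*
Let $f=vu^\sigma$. Outside $\mathcal A$ we have $u\le NPu=N\Gamma f\le C\varepsilon$. Put
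$$M(r)=\sup\{u(x):d(x,\mathcal A)>r\},\qquad\text{with }d(x,\emptyset)=+\infty.$$
If $d(x,\mathcal A)>2r$ and $r\ge1$, then $u\le M(r)$ on $B_r(x)$. By (3.5),
$$u(x)\le Cr^2M(r)^\sigma+C\varepsilon r^{-\gamma}.$$
Thus the numbers $a_i=2^{i\gamma}M(2^i)$ satisfy
$$a_0\le C_1\varepsilon,\qquad a_{i+1}\le C_1a_i^\sigma+C_1\varepsilon.$$
If $\varepsilon^{\sigma-1}=\kappa$ is small, induction gives $a_i\le2C_1\varepsilon$ for all $i$. This is (3.6). If $\mathcal A$ were empty, we would obtain $u\equiv0$. ∎

We shall decrease $\sigma_1$ finitely many times, in a way that depends only on $N$ and $K$. At a peak, $u\ge c$ and $vu^\sigma\ge c$. By (3.5) and (3.6), we may therefore assume that, for $\sigma\le\sigma_1$:

- the value of $u$ at any peak exceeds its value at any other vertex that is not a peak;
- $Pu<u/N$ at every peak.

### 3.2. A comparison principle

Set $\theta=1-(N-1)C_0/n$. We take $n_0$ so large that $\sigma_0\theta>1$ for $n\ge n_0$.

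**Lemma 3.3.** *Let $n\ge n_0$ and $\sigma\ge\sigma_0$. Suppose that $U>0$ satisfies*
$$-\Delta U\ge vU^\sigma\ \text{ in }V\setminus\{o\},\qquad\Big(1-\frac1N\Big)U(o)\le-\Delta U(o)\le v(o)U(o)^\sigma.\tag{3.7}$$
*Then (1.2) has a positive solution $u$ whose only peak is $o$.*

*If equality holds in the last inequality of (3.7), then $\psi=(\Delta u-\Delta U)^\circ$ satisfies*
$$\psi\ge0,\qquad PU-Pu\ge\theta\,\Gamma\psi,\tag{3.8}$$
*and $u=U$ if $\psi\equiv0$.*

*Proof.*
Multiplying $U$ by a constant in $(0,1]$, we may assume that the equation holds at $o$. Let $g=-\Delta U$ and $T=U(o)$. Then $U=Gg$ by (3.4), and $v(o)T^{\sigma-1}\ge1-\frac1N$.

Consider $\Phi(t)=t-G(o,o)v(o)t^\sigma$. Since $G(o,o)\ge1$ and $\sigma\ge\sigma_0$,
$$\Phi'(t)\le-\frac1{N-2}\quad\text{whenever }v(o)t^{\sigma-1}\ge1-\frac1N.\tag{3.9}$$
Also $\Phi(T)=Gg^\circ(o)$.

Let $\mathcal K=\{\phi:0\le\phi\le g^\circ\}$. This set is convex, and compact for pointwise convergence. Given $\phi\in\mathcal K$, put $\psi=g^\circ-\phi$. By (3.9) there is a unique $t\ge T$ with
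$$\Phi(t)=G\phi(o)=\Phi(T)-\Gamma\psi(o),$$
and $t-T\le(N-2)\Gamma\psi(o)$. Define
$$\alpha=v(o)t^\sigma,\qquad u=G(\phi+\alpha\mathbf 1_o).$$
Then $u(o)=t$, so $u$ satisfies the equation at $o$. Furthermore,
$$0\le\alpha-g(o)\le G(o,o)(\alpha-g(o))=t-T+\Gamma\psi(o)\le(N-1)\Gamma\psi(o).\tag{3.10}$$
By (3.2), the gain of mass at $o$ is outweighed everywhere by the loss $\psi$:
$$PU-Pu=\Gamma\psi-(\alpha-g(o))\,\Gamma(\cdot,o)\ge\theta\,\Gamma\psi\ge0.$$

For $x\ne o$ we thus have $U(x)-v(x)U(x)^\sigma\ge PU(x)\ge Pu(x)$. Hence the equation
$$w-v(x)w^\sigma=Pu(x)$$
has a smallest nonnegative root $w(x)\le U(x)$. This root depends continuously on $Pu(x)$, and it satisfies $\sigma v(x)w(x)^{\sigma-1}\le1$.

The map $\phi\mapsto(vw^\sigma)^\circ$ sends $\mathcal K$ into itself, and it is continuous by dominated convergence. By the Schauder–Tychonoff theorem it has a fixed point. For this $\phi$ we have $u=\phi+Pu=w$ off $o$, so $u$ solves (1.2).

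The vertex $o$ is a peak because $t\ge T$. No other vertex is a peak, because $1/\sigma<1-1/N$. The remaining assertions follow from the construction. ∎

### 3.3. The critical exponent

*Proof of Theorem 2.2.*
Let $\Sigma$ be the set of exponents $\sigma>1$ for which (1.2) has a positive solution. By Lemma 3.1, $\Sigma\subset(\sigma_0,+\infty)$.

*Step 1: existence.* Let $\sigma=\sigma_0+An^{1-\sigma_0}$, with $A=A(N,K)$ to be chosen. For $n$ large we have $\sigma\le\sigma_1$ and $\kappa\ge cAn^{1-\sigma}$. Fix $o\in V$, and define $U=Gg$ with
$$g(o)=v(o)^{-1/(\sigma-1)},\qquad g(x)=\kappa n^{-1}\langle x\rangle^{\kappa-N}\quad(x\ne o).$$
By (3.1) and (3.3), $U\le Cn^{-1}\langle x\rangle^{-\gamma}$ off $o$. So at those vertices
$$vU^\sigma\le Cn^{-\sigma}\langle x\rangle^{\kappa-N}\le g,$$
provided $A$ is large.

At $o$ we have $g(o)\le U(o)\le g(o)+C/n$ and $v(o)g(o)^\sigma=g(o)$. Hence (3.7) holds for $n$ large, and $\sigma\in\Sigma$.

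*Step 2: monotonicity.* Let $\sigma\in\Sigma$ with $\sigma\le\sigma_1$, and let $\sigma'>\sigma$. By Lemmas 3.2 and 3.3, there is a solution $u$ with a single peak $o$. It attains its maximum at $o$.

Let $U$ be the multiple of $u$ for which $U(o)^{\sigma'-1}=u(o)^{\sigma-1}$. Then
$$U^{\sigma'-1}=u(o)^{\sigma-1}\big(u/u(o)\big)^{\sigma'-1}\le u^{\sigma-1}.$$
Therefore $-\Delta U=vu^{\sigma-1}U\ge vU^{\sigma'}$, with equality at $o$. So $U$ satisfies (3.7) with exponent $\sigma'$, and $\sigma'\in\Sigma$.

*Step 3: conclusion.* By Steps 1 and 2, $\Sigma$ is a half-line. Its endpoint $\sigma_*=\inf\Sigma$ is at most $\sigma_0+An^{1-\sigma_0}$.

Let $\sigma\in\Sigma$ satisfy the same bound. Lemma 3.1 at a peak gives $c/n\le Y(1)\le C\varepsilon$. Hence $\kappa\ge cn^{1-\sigma}\ge cn^{1-\sigma_0}$. Since $\sigma_0-1=\frac2{N-2}$, the proof is complete. ∎

### 3.4. Solutions at the critical exponent

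*Proof of Theorem 2.3.*
In the periodic case, take solutions with exponents decreasing to $\sigma_*$. After applying automorphisms and passing to a subsequence, they have a common peak. They are uniformly bounded, since $vu^{\sigma-1}<1$. A pointwise limit is a positive solution for $\sigma_*$.

Now let $\sigma=\sigma_*$. Let $U$ be any positive solution, let $o$ be one of its peaks, and let $u$ be the solution given by Lemma 3.3. Put $f=vu^\sigma$ and $q=(vu^{\sigma-1})^\circ$. By (3.6),
$$q\le C\kappa\langle x\rangle^{-2},\qquad f\le C\langle x\rangle^{\kappa-N}.$$
Let $X$ be the space of functions that are $O(\langle x\rangle^{\nu-N})$, with the weighted supremum norm. By (3.3), the operator $\kappa\langle x\rangle^{-2}G$ has norm at most $C\kappa$ on $X$. This norm is as small as we wish if $\sigma_1$ is close to $\sigma_0$.

*Step 1: $u$ is the only solution whose only peak is $o$.* Let $\tilde u$ be another one. Put $\tilde f=v\tilde u^\sigma$ and $\psi=|f-\tilde f|^\circ\in X$. As in (3.10), inequality (3.9) gives $|f(o)-\tilde f(o)|\le(N-1)\Gamma\psi(o)$.

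By (3.2), $|u-\tilde u|\le2G\psi$ off $o$. Consequently $\psi\le C\kappa\langle x\rangle^{-2}G\psi$, and so $\psi\equiv0$ and $\tilde u=u$.

*Step 2: there is no $\delta\in(0,\kappa]$ such that*
$$\sum_{B_r(o)}f=O(r^{\kappa-\delta})\quad\text{as }r\to\infty.\tag{3.11}$$

Suppose that (3.11) holds. For $r=d(x,o)$ large and $1\le R\le r/2$, we split the sum defining $\Gamma f(x)$ at $B_R(x)$. This gives
$$u(x)\le N\Gamma f(x)\le C'R^2r^{-\gamma-2}+C'R^{2-N}r^{\kappa-\delta}.$$
Choosing $R=r^{1-\delta/N}$, we obtain $u\le C'\langle x\rangle^{-\gamma-\beta}$, where $\beta=2\delta/N<\kappa$.

We use this extra decay to lower the exponent. Put $\tau=\kappa-\beta$. For $R$ large, and then $t>0$ small, define
$$\chi=\min\{\langle x\rangle^{\nu-N},\,R^{\nu-\tau}\langle x\rangle^{\tau-N}\},\qquad W=u+tG\chi.$$
By (3.3),
$$G\chi\le C\langle x\rangle^2\chi\ \text{ if }\langle x\rangle\le R,\qquad G\chi\le C\tau^{-1}\langle x\rangle^2\chi\ \text{ if }\langle x\rangle>R.$$
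We take $t$ so small that $tG\chi\le\varepsilon\langle x\rangle^{-\gamma-\beta}$. Then, off $o$,
$$W^{\sigma-1}\le\min\{C\kappa\langle x\rangle^{-2},\,C'\langle x\rangle^{-2-\beta(\sigma-1)}\},$$
with $C'$ independent of $R$ and $t$. For $R$ large it follows that $\sigma vW^{\sigma-1}G\chi\le\chi/2$ off $o$. By convexity,
$$vW^\sigma\le f+\tfrac t2\chi=-\Delta W-\tfrac t2\chi\quad\text{in }V\setminus\{o\}.$$
Since $(\gamma+\beta)\sigma>N-\tau$, we have $W^{\sigma'}|\log W|\le C'\chi$, uniformly for $\sigma'$ near $\sigma$. Hence $-\Delta W\ge vW^{\sigma'}$ off $o$ for all such $\sigma'$.

At $o$, convexity gives
$$vW^\sigma-f\ge\sigma\Big(1-\frac1N\Big)tG\chi>t\chi,$$
that is, $-\Delta W(o)<v(o)W(o)^\sigma$. For $t$ small we also have $-\Delta W(o)\ge(1-\frac1N)W(o)$, because $Pu(o)<u(o)/N$.

So $W$ satisfies (3.7) for some exponent $\sigma'<\sigma_*$. By Lemma 3.3, this contradicts the definition of $\sigma_*$.

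*Step 3: $U=u$.* Suppose that $\psi=(vU^\sigma-f)^\circ$ does not vanish identically. Let $\mathcal T=\frac q{1-q}\Gamma$, which is a contraction on $X$. Off $o$ we have $f=q(f+\Gamma f)$. Thus $f=f(o)\mathbf 1_o+\mathcal Tf$, and
$$f=f(o)\sum_{i\ge0}\mathcal T^i\mathbf 1_o.$$
By convexity and (3.8),
$$\psi\ge\sigma q(U-u)\ge\sigma q(\psi+\theta\Gamma\psi).$$
Hence $\psi\ge a\mathcal T\psi$, with $a=\sigma_0\theta>1$. Since $\Gamma\psi\ge c'\Gamma\mathbf 1_o$, we deduce that $\mathcal T^i\mathbf 1_o\le C'a^{-i}\psi$ for $i\ge1$.

On the other hand, (3.3) gives $\mathcal T^i\mathbf 1_o\le\Lambda^i\langle x\rangle^{\kappa/2-N}$ for some $\Lambda\ge2$. We use this bound for $i\le k$, and the previous one for $i>k$. Lemma 3.1, applied to $U$, then yields
$$\sum_{B_r(o)}f\le C'\big(\Lambda^kr^{\kappa/2}+a^{-k}r^\kappa\big).$$
Choosing $k$ with $\Lambda^k\asymp r^{\kappa/4}$ gives (3.11), a contradiction.

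Therefore $U=u$ has the single peak $o$, and by Step 1 it is determined by $o$. Finally, Step 2 shows that $\sum_Vf=+\infty$. ∎

### 3.5. The parabolic problem

In this subsection the problem is periodic and $1<\sigma<\sigma_*$. In particular $\kappa<\gamma$, and $\mu$ is bounded above and below. Primed constants may depend on the graph, on $v$ and on $\sigma$, but not on the solution.

A solution of (1.1) satisfies $u_t\ge-u+vu^\sigma$. Since it does not blow up, $vu^{\sigma-1}\le1$. Hence $u$, $u_t$ and $u_{tt}$ are universally bounded.

For $z=(x,t)$ we set
$$Q_r(z)=B_r(x)\times(t-r^2,t+r^2),\qquad D_r(z)=\int_{t-r^2}^{t+r^2}\sum_{B_r(x)}u_t^2.$$
The average of a function $w$ over $B_\rho(x)$ is denoted by $(w)_\rho$.

**Lemma 3.4.** *There are $A\ge4$ and $c_*>0$, independent of $u$, with the following property. If $\rho\in\{1,2,4,\dots\}$ and $z=(x,t)$ with $t>(A\rho)^2$, then*
$$D_{A\rho}(z)<c_*\rho^{\kappa-\gamma}\quad\Longrightarrow\quad u(z)<\rho^{-\gamma}.$$

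*Proof.*
*Bounded scales.* For every $\rho_0$ there is $R_0$ such that $t>R_0^2$ and $D_{R_0}(z)<1/R_0$ imply $u(z)<\rho_0^{-\gamma}$. Otherwise, periodicity and the Arzelà–Ascoli theorem would produce a nontrivial solution on $V\times\mathbb R$ with $u_t\equiv0$. This is impossible, since $\sigma<\sigma_*$. So the claim holds for $\rho\le\rho_0$, provided $A\ge R_0$ and $c_*\le1/R_0$.

*Large scales.* We argue by induction. Let $\rho>\rho_0\ge\max\{j,1\}$, and suppose $D_{A\rho}(z)<c_*\rho^{\kappa-\gamma}$. Since $\kappa<\gamma$, the claim for $\rho/2$ applies at every point of $Q_{A\rho/2}(z)$. On that cylinder, therefore,
$$u\le2^\gamma\rho^{-\gamma},\qquad vu^{\sigma-1}\le4K\rho^{-2}.$$

Let $X_s$ be the random walk generated by $\Delta$ and started at $x$. Let $\zeta$ be its exit time from $B_\rho(x)$. Take $s=\vartheta\rho^2$ with $\vartheta\in(0,1)$.

By (i) and (ii), the mean displacement of the walk in time $s'$ is at most $C\sqrt{s'}$, from any starting point. The strong Markov property then gives $\mathbb P(\zeta\le s)\le C\sqrt\vartheta$. If $\rho_0$ is large in terms of $n$ and $\vartheta$, we also have
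$$\mathbb P(X_s=y)\le e^{-s}+Cn^{-1}s^{-N/2}\le Cn^{-1}s^{-N/2}.$$
The Feynman–Kac formula, stopped at $\min\{s,\zeta\}$, yields
$$u(z)\le C\sqrt\vartheta\,\rho^{-\gamma}+C\vartheta^{-N/2}\big(u(\cdot,t-s)\big)_\rho.$$
Fix $\vartheta$ so that $C\sqrt\vartheta\le\frac12$. It remains to prove that
$$\big(u(\cdot,t-s)\big)_\rho<c_1\rho^{-\gamma},\tag{3.12}$$
for a certain constant $c_1>0$. If $\sigma\ge\sigma_0$, this constant depends only on $N$ and $K$.

Consider the time average
$$U=\lambda\int_0^\infty e^{-\lambda r}u(\cdot,t-s+r)\,dr.$$
Integration by parts and Jensen's inequality give $\lambda U-\Delta U\ge vU^\sigma$. Take $\lambda=\delta\rho^{-2}$, with $\delta$ as in Lemma 3.1(b). That lemma and Hölder's inequality give
$$(U)_\rho\le C(C\varepsilon+\eta)^{1/\sigma}\rho^{-\gamma}\le\tfrac14c_1\rho^{-\gamma},$$
provided $\eta$ is small and $\sigma_1$ is close to $\sigma_0$. Here we use that $\varepsilon=0$ when $\sigma\le\sigma_0$.

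Hence there is $t_1\in[t-s,t-s+1/\lambda]$ with $(u(\cdot,t_1))_\rho\le\frac12c_1\rho^{-\gamma}$. If $A^2\ge1/\delta$, the Cauchy–Schwarz inequality gives
$$\big|(u(\cdot,t_1))_\rho-(u(\cdot,t-s))_\rho\big|^2\le C'\rho^{2-N}D_{A\rho}(z)\le C'c_*\rho^{-2\gamma}.$$
For $c_*$ small this proves (3.12). ∎

*Proof of Theorem 2.4.*
Shifting the origin of time shows that (b) implies (c). By Theorems 2.2 and 2.3, positive steady states exist for all $\sigma\ge\sigma_*$, so (c) implies (a).

Assume (a). Fix $x_0\in V$ and $R\ge1$, and let $m=2\gamma+4$. Define
$$\ell(t)=\min\{\sqrt t,R\},\qquad Z(x,t)=\ell(t)^me^{-t/R^2-d(x,x_0)/R},\qquad[F]=\int_0^\infty\sum_V\mu ZF\,dt.$$
The weight $Z$ vanishes at $t=0$ and takes comparable values at adjacent vertices. It also satisfies
$$|Z_t|\le C'Z\ell^{-2},\qquad|Z(y,t)-Z(x,t)|\le C'Z(x,t)\ell^{-1}\quad(x\sim y).$$
The weight $Z\ell^{-2}$ has the same properties.

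Write $|\nabla u|^2(x)=\sum_yP(x,y)(u(y)-u(x))^2$. We test (1.1) with $Zu_t$ and with $Z\ell^{-2}u$. Summation by parts, integration by parts in time and Young's inequality give
$$[u_t^2]\le C'\big[\ell^{-2}(|\nabla u|^2+u^{\sigma+1})\big],\qquad[\ell^{-2}|\nabla u|^2]\le C'[\ell^{-2}u^{\sigma+1}+\ell^{-4}u^2].$$
All these quantities are finite, since $u$ and $u_t$ are bounded. As $\ell^{-2}u^2\le u^{\sigma+1}+\ell^{-2\gamma-2}$, we obtain
$$[u_t^2]\le C'[\ell^{-2}u^{\sigma+1}]+C'[\ell^{-m}].\tag{3.13}$$

Let $0<\delta\le1/(4A)$. At points where $\delta\ell<1$ or $u<(\delta\ell)^{-\gamma}$, we have $\ell^{-2}u^{\sigma+1}\le C'_\delta\ell^{-m}$.

At any other point $z$, let $\rho\ge1$ be the least power of $2$ with $u(z)\ge\rho^{-\gamma}$. Then $\rho\le2\delta\ell$ and $u(z)\le C'\rho^{-\gamma}$. By Lemma 3.4,
$$u(z)^{\sigma+1}\le C'\rho^{-2\gamma-2}\le C'\rho^{-N}D_{A\rho}(z).$$
Since $A\rho\le\ell/2$, both $Z$ and $\ell$ vary by at most a bounded factor on $Q_{A\rho}(z)$. We apply Fubini's theorem for each $\rho$, and sum over $\rho$. This gives
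$$[\ell^{-2}u^{\sigma+1}]\le C'\Big[\ell^{-2}u_t^2\sum_{\rho\le4\delta\ell}\rho^2\Big]+C'_\delta[\ell^{-m}]\le C'\delta^2[u_t^2]+C'_\delta[\ell^{-m}].$$
For $\delta$ small, (3.13) yields $[u_t^2]\le C'[\ell^{-m}]\le C'R^{N+2}$.

Let $z_0=(x_0,2R^2)$. On $Q_R(z_0)$ we have $Z\ge c'R^m$, so
$$D_R(z_0)\le C'R^{N+2-m}=C'R^{\kappa-\gamma}.$$
Because $\kappa<\gamma$, for $R$ large Lemma 3.4 applies at $z_0$ with some $\rho\ge c'R$. Therefore $u(x_0,2R^2)\le C'R^{-\gamma}$. This is (b) for large times. For bounded times, (b) follows from the bound $vu^{\sigma-1}\le1$. ∎

## 4. Examples

**Example 4.1 (groups of polynomial growth).** Consider a graph of bounded degree, with graph distance $d_0$. Assume that its balls have cardinality $\asymp r^N$, with $N>2$, and that it satisfies the scale-invariant Poincaré inequality. Its lazy simple random walk $Q$ then obeys two-sided Gaussian bounds [3]. This includes every Cayley graph of polynomial growth of degree $N\ge3$ [13].

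For an integer $L\ge1$, let $\mu$ be the degree, and set
$$\omega_{xy}=\mu(x)Q^{L^2}(x,y)\quad(x\ne y),\qquad d=d_0/L,\qquad n=L^N.$$
Then $P=Q^{L^2}$. So (2.1)(i)–(iii) hold with $K$ independent of $L$, and Theorems 2.2 and 2.3 apply for $L$ large.

On a group with $v\equiv1$, Theorem 2.4 applies as well, and the critical solution is unique up to left translations.

**Example 4.2 (spread-out lattices).** On $\mathbb Z^N_L$ we take $d(x,y)=|x-y|/L$ and $n=(2L+1)^N$. Then $P$ is the $N$-fold tensor product of the uniform distribution $p$ on $\{-L,\dots,L\}$.

The convolution power $p^{*k}$ is symmetric and log-concave, with variance $s_k^2=kL(L+1)/3$. Consequently
$$p^{*k}(i)\le Cs_k^{-1}e^{-c|i|/s_k}\ \text{ for all }i,\qquad p^{*k}(i)\ge cs_k^{-1}\ \text{ for }|i|\le cs_k.$$
So (2.1) holds with $K=K(N)$. This proves Corollary 2.5, except for the asymptotic formula.

*Proof of the asymptotic formula.*
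On $[-\pi,\pi]$ we have $|\hat p(\xi)|\le(1+cL^2\xi^2)^{-1/2}$. By Fourier inversion, the local central limit theorem therefore holds uniformly in $L$. Summing over $k$, with (2.1)(ii) as domination, gives
$$\Gamma(x,0)\sim a|x|^{2-N}\quad\text{as }|x|/L\to\infty,\qquad a=\frac6{(N-2)SL(L+1)},$$
uniformly in $L$.

By Theorem 2.2, we need only consider exponents with $\kappa\asymp L^{-2N/(N-2)}$. For these, $L^\kappa\to1$ and $a^\sigma\sim a^{\sigma_0}$ as $L\to\infty$. Fix a small $\eta>0$, and choose $A>1$, independent of $L$, such that
$$\big|a^{-1}|x|^{N-2}\Gamma(x,y)-1\big|\le\eta\quad\text{whenever }|x|\ge AL,\ |y|\le|x|/A.$$

*Lower bound.* Let $u$ be a solution with a peak at $0$. By (3.5), $u(0)=1-o(1)$. Put
$$Y(r)=r^{-\kappa}\sum_{|y|\le r}u(y)^\sigma,\qquad B=A^{1/\eta}.$$
For $r\ge L$ and $|x|>Ar$ we have $u(x)\ge(1-\eta)a|x|^{2-N}r^\kappa Y(r)$. Summing $u^\sigma$ over $Ar<|x|\le Br$ gives, for $L$ large and all $r\ge L$,
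$$Y(Br)\ge B^{-\kappa}Y(r)\Big(1+(1-C\eta)\,Sa^\sigma Y(r)^{\sigma-1}\log B\Big).$$
Now $Y$ is bounded in $r$, and $Y(L)\ge1-o(1)$. As in Lemma 3.1, it follows that
$$B^\kappa-1\ge(1-C\eta)Sa^{\sigma_0}\log B.$$
Hence $\kappa\ge(1-C\eta)Sa^{\sigma_0}$ for $L$ large.

*Upper bound.* Choose $\sigma$ so that $\kappa=(1+3\eta)^{\sigma_0}Sa^{\sigma_0}$. Let $U=Gg$, where $g(0)=1$ and
$$g(x)=C_1\kappa L^{-N}\ \text{ for }0<|x|\le AL,\qquad g(x)=\kappa S^{-1}|x|^{\kappa-N}\ \text{ for }|x|>AL.$$
Then $\sum_{|y|\le r}g\le(1+o(1))r^\kappa$, uniformly for $r\ge1$.

Let $|x|>AL$. The vertices with $|y|\le|x|/A$ contribute at most $(1+\eta+o(1))a|x|^{-\gamma}$ to $U(x)$. By (3.1), the remaining vertices contribute $O(\kappa)\,a|x|^{-\gamma}$. Thus, for $L$ large,
$$U(x)^\sigma\le(1+2\eta)^\sigma a^\sigma|x|^{\kappa-N}\le g(x).$$
For $0<|x|\le AL$ we have $U(x)\le(C+o(1))L^{-N}$, with $C$ independent of $C_1$. So $U^\sigma\le g$ there too, if $C_1$ is fixed large. Finally, $U(0)=1+O(L^{-N})$ and $U(0)\ge1$. Hence (3.7) holds, and $\sigma\ge\sigma_*$.

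The two bounds show that $\kappa\sim Sa^{\sigma_0}$ at $\sigma=\sigma_*(L)$. Since $\kappa\sim\frac{(N-2)^2}2(\sigma-\sigma_0)$, the formula follows. ∎

## 5. The nearest-neighbour lattice

Now let $V=\mathbb Z^N$, $N\ge3$, with nearest-neighbour edges of weight $1$, $\mu\equiv2N$ and $v\equiv1$. The large-degree hypothesis is not available here. However, symmetry can replace (3.2), and monotonicity holds for sufficiently concentrated solutions.

**Proposition 5.1.** *Suppose that for some $\sigma>1$ equation (1.2) has a positive solution with $\sigma\sup u^{\sigma-1}\ge1$. Then the same is true for every larger exponent.*

*Proof.*
After translating and passing to a pointwise limit, we may assume that $u(0)=\max u$. Let $\sigma'>\sigma$. Define $U$ as in Step 2 of the proof of Theorem 2.2, and average it over the signed permutations of the coordinates. We obtain a symmetric supersolution for $\sigma'$. It satisfies the equation at $0$, and $\sigma'U(0)^{\sigma'-1}\ge1$.

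We repeat the proof of Lemma 3.3 with $o=0$ and with symmetric functions $\phi$. Let $e$ be a neighbour of $0$, so that $G(0,0)=1+G(e,0)$. Now $\Phi'\le-G(e,0)$ on $[T,+\infty)$, and (3.10) becomes
$$\alpha-g(0)\le G\psi(0)/G(e,0).$$
The function $G\psi$ is nonnegative, superharmonic and symmetric, and it is harmonic at $0$. It therefore equals $G\psi(0)$ at all neighbours of $0$. By the minimum principle,
$$G\psi\ge G\psi(0)\,G(\cdot,0)/G(e,0)\quad\text{off }0.$$
Hence $w=G(\phi+\alpha\mathbf 1_0)$ satisfies $w\le U$ off $0$. The map $\phi\mapsto(w^{\sigma'})^\circ$ thus has a fixed point. It gives a positive solution for $\sigma'$, with $w(0)\ge U(0)$. ∎

We have not been able to rule out solutions with $\sigma\sup u^{\sigma-1}<1$ at exponents below this half-line. The existence of a single critical exponent on the nearest-neighbour lattice therefore remains open.
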